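\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ini}{in}

\title[Products of monomial sets and the Fr\"oberg conjecture]{Products of monomial sets and the Fr\"oberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boij, Dannetun and Lundqvist that generic forms of degree $d>2$ satisfy the Fr\"oberg conjecture up to degree $d+2$. The proof uses no computer calculations and is the same in every characteristic. It also yields their result up to degree $2d-1$, with an explicit bound on the number of variables.
\end{abstract}

\maketitle

\section{Introduction}

Consider the polynomial ring $R=k[x_1,\ldots,x_n]$ over an infinite field $k$, and write $N_j=\dim_k R_j=\binom{n+j-1}{j}$. For an ideal $I=(f_1,\dots,f_r)$ of generic forms of degree $d$, the conjecture of Fr\"oberg \cite{Froberg} predicts that $R/I$ has Hilbert series
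\begin{equation}\label{eq:froberg}
\left[\frac{(1-z^d)^r}{(1-z)^n}\right],
\end{equation}
where the brackets discard all terms from the first non-positive coefficient onwards.

The prediction is known to be correct for $r\le n$, for $n\le 3$ \cite{Froberg,Anick}, and, in characteristic zero, for $r=n+1$ \cite{Stanley}. One can also work one degree at a time. For $0\le e<d$, the predicted value in degree $d+e$ is
\begin{equation}\label{eq:expected}
\dim_k (R/I)_{d+e}=\max(N_{d+e}-rN_e,\,0).
\end{equation}
Hochster and Laksov \cite{HL} proved this for $e=1$, and partial results for larger $e$ were obtained by Aubry \cite{Aubry}, Migliore and Mir\'o-Roig \cite{MM}, and Nenashev \cite{Nenashev}.

Boij, Dannetun and Lundqvist \cite{BDL} recently settled the case $e=2$. Their dimension count needs $N_{d+2}\ge N_2^2$. Outside this range they rely on the known cases $n\le3$ and on computer calculations, which for cubics go up to $21$ variables. Our purpose is to prove their theorem by one argument that covers all $n$ and $d$.

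\begin{theorem}[{\cite[Theorem 1]{BDL}}]\label{thm:main}
Let $k$ be an infinite field and $d>2$. For all $n$ and $r$, there are forms $f_1,\dots,f_r\in R_d$ such that the Hilbert series of $R/(f_1,\dots,f_r)$ agrees with \eqref{eq:froberg} up to degree $d+2$.
\end{theorem}

The idea is to count the linear functionals that vanish on $I_{d+e}$, rather than the syzygies of the $f_i$. This turns the problem into an inequality for the product of two sets of monomials. Apart from basic dimension theory, the only result we quote is Galligo's theorem on generic initial ideals.

With a few more lines we also recover \cite[Theorem 2]{BDL}, in the following explicit form.

\begin{theorem}\label{thm:asymptotic}
Let $k$ be an infinite field, $d>1$ and $n\ge(2d-1)\binom{2d-2}{d-1}$. For all $r$, there are forms $f_1,\dots,f_r\in R_d$ such that the Hilbert series of $R/(f_1,\dots,f_r)$ agrees with \eqref{eq:froberg} up to degree $2d-1$.
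\end{theorem}

Section \ref{sec:dual} contains the dimension count, and in Section \ref{sec:monomial} we translate its hypothesis into a condition on monomials. We verify this condition for $e\le2$ in Section \ref{sec:quadrics}, which proves Theorem \ref{thm:main}, and for large $n$ in Section \ref{sec:higher}, which proves Theorem \ref{thm:asymptotic}. Section \ref{sec:discussion} compares the method with earlier work.

\section{The Hochster-Laksov argument dualized}\label{sec:dual}

The tuples $(f_1,\dots,f_r)$ satisfying \eqref{eq:expected} are those for which the map $R_e^r\to R_{d+e}$, $(g_i)\mapsto\sum g_if_i$, has maximal rank. They form an open subset of $R_d^r$, which is clearly non-empty for $e=0$. It is enough to show that this set is non-empty over $\bar k$ for each relevant $e$ separately. Indeed, the intersection of these sets then contains a $k$-point, because $k$ is infinite. The truncation in \eqref{eq:froberg} is respected automatically, since a Hilbert function that reaches zero stays zero. From now on we therefore take $k$ to be algebraically closed.

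For spaces of forms $U$ and $V$, let $UV$ be the span of the products $uv$ with $u\in U$ and $v\in V$. Like Hochster and Laksov, we stratify an incidence variety by rank. The tangent space computation below is the standard one for catalecticant varieties, see \cite[Chapter 3]{IK}.

\begin{prop}\label{prop:count}
Fix $d>e>0$. Suppose that
\begin{equation}\label{eq:UV}
\frac{\dim_k UV}{N_{d+e}}\ge\frac{\dim_k U}{N_e}
\end{equation}
whenever $U\subseteq R_e$ and $V\subseteq R_d$ are subspaces of equal codimension with $UR_{d-e}\subseteq V$. Then, for every $r$, generic forms $f_1,\dots,f_r\in R_d$ satisfy \eqref{eq:expected}.
\end{prop}

\begin{proof}
Put $\rho=N_{d+e}/N_e$. A functional $\lambda\in R_{d+e}^*$ defines a bilinear form $b_\lambda(u,v)=\lambda(uv)$ on $R_e\times R_d$, with kernels
\[
U_\lambda=\{u\in R_e\mid\lambda(uR_d)=0\},\qquad
V_\lambda=\{v\in R_d\mid\lambda(vR_e)=0\}.
\]
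Clearly $U_\lambda R_{d-e}\subseteq V_\lambda$. For $0\le t\le N_e$, let $X_t$ be the locally closed set of those $\lambda$ for which $b_\lambda$ has rank $t$. For $\lambda\in X_t$, both kernels have codimension $t$.

Let $\mu$ be a tangent vector to $X_t$ at $\lambda$, so that the minors of size $t+1$ of $b_\lambda+\varepsilon b_\mu$ vanish modulo $\varepsilon^2$. Choose bases in which $b_\lambda$ has the matrix $\left(\begin{smallmatrix}\mathrm{Id}_t&0\\0&0\end{smallmatrix}\right)$. Modulo $\varepsilon^2$, the minors of size $t+1$ containing the upper left block are $\varepsilon\mu(uv)$, where $u$ and $v$ run through bases of $U_\lambda$ and $V_\lambda$. Hence $\mu$ vanishes on $U_\lambda V_\lambda$. By \eqref{eq:UV}, this space has codimension at most $N_{d+e}-\rho(N_e-t)=\rho t$. Thus $\dim X_t\le\rho t$.

Now consider
\[
Z=\{(\lambda,f_1,\dots,f_r)\in R_{d+e}^*\times R_d^r\mid f_1,\dots,f_r\in V_\lambda\}.
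\]
The fiber of $Z$ over $\lambda\in X_t$ has dimension $r(N_d-t)$, so
\[
\dim Z\le rN_d+\max_{0\le t\le N_e}t(\rho-r)=rN_d+\max(N_{d+e}-rN_e,\,0).
\]
The fiber over $(f_1,\dots,f_r)$ is the dual space of $(R/I)_{d+e}$. If $h$ is its generic dimension, then $\dim Z\ge rN_d+h$. This gives $h\le\max(N_{d+e}-rN_e,0)$, and the opposite inequality holds for all tuples.
\end{proof}

\section{A monomial condition for the Fr\"oberg conjecture in degree $d+e$}\label{sec:monomial}

Let $M_j$ be the set of monomials of degree $j$. For $A\subseteq M_j$ we write $\overline A=M_j\setminus A$, and we call $\delta(A)=|A|/N_j$ the \emph{density} of $A$. For sets of monomials, $AB$ denotes the set of products. The set $A$ is \emph{strongly stable} if $ux_q\in A$ implies $ux_p\in A$ for all $p<q$. Products of strongly stable sets are strongly stable.

Let $\ini(U)$ be the set of lexicographic leading monomials of a space of forms $U$. Galligo's theorem says that, in characteristic zero, $\ini(gU)$ is strongly stable for a general $g\in\mathrm{GL}_n$, see \cite[Section 15.9]{Eisenbud}. We use it in the same way as Boij and Conca \cite[Proposition 2.2]{BC}.

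\begin{lemma}\label{lem:stable}
Let $U\subseteq R_e$ and $V\subseteq R_d$ satisfy $UR_{d-e}\subseteq V$. Then there are strongly stable sets $A\subseteq M_e$ and $C\subseteq M_d$ with
\[
|A|=\dim_kU,\quad |C|=\dim_kV,\quad AM_{d-e}\subseteq C,\quad |AC|\le\dim_kUV.
\]
\end{lemma}

\begin{proof}
Leading monomials are multiplicative, so $\ini(U)$ and $\ini(V)$ satisfy the four displayed conditions. We may therefore assume that $U$ and $V$ are spanned by monomials. The statement then no longer depends on the field, and we may take $k=\mathbb C$. Now let $A=\ini(gU)$ and $C=\ini(gV)$ for a general $g$.
\end{proof}

The proof of the next lemma is modeled on the inductive proof of the Harris--Kleitman inequality \cite{Harris,Kleitman}.

\begin{lemma}\label{lem:product}
If $A\subseteq M_i$ and $B\subseteq M_j$ are strongly stable, then $\delta(AB)\ge\delta(A)\delta(B)$. In particular, $\delta(AM_j)\ge\delta(A)$.
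\end{lemma}

\begin{proof}
We use induction on $n+i+j$, the cases $n=1$ and $ij=0$ being trivial. Put $m=n-1$ and write $A=A_0\cup x_nA_1$, where $A_0$ consists of the monomials not divisible by $x_n$. Both $A_0$ and $A_1$ are strongly stable. Let $\alpha,\alpha_0,\alpha_1$ be the densities of $A,A_0,A_1$, that of $A_0$ being taken in $m$ variables. Since $N_{i-1}/N_i=i/(m+i)$, we have
\begin{equation}\label{eq:split}
(m+i)\alpha=m\alpha_0+i\alpha_1.
\end{equation}
Strong stability gives $A_1M_1\subseteq A$. Hence $\alpha\ge\alpha_1$ by induction, and so $\alpha_0\ge\alpha$. With the same notation for $B$, we have $\beta_0\ge\beta$.

Now $(AB)_0=A_0B_0$, while $(AB)_1$ contains both $A_1B$ and $AB_1$. By \eqref{eq:split} for $AB$, the induction hypothesis, and \eqref{eq:split} for $A$ and $B$,
\begin{align*}
(m+i+j)\,\delta(AB)&\ge m\alpha_0\beta_0+i\alpha_1\beta+j\alpha\beta_1\\
&=(m+i+j)\alpha\beta+m(\alpha_0-\alpha)(\beta_0-\beta).
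\end{align*}
The last term is non-negative.
\end{proof}

Call $(A,C)$ a \emph{stable pair} of degree $e$ if $A\subseteq M_e$ and $C\subseteq M_{e+1}$ are strongly stable and $AM_1\subseteq C$. For fixed $n$, consider the following condition.
\begin{equation}\tag{$P_e$}
\text{Every stable pair of degree $e$ with $|\overline C|\le|\overline A|$ has $\delta(AC)\ge\delta(A)$.}
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $e>0$ and suppose that $(P_e)$ holds. Then, for every $d>e$ and every $r$, generic forms $f_1,\dots,f_r\in R_d$ satisfy \eqref{eq:expected}.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:count} and Lemma \ref{lem:stable}, it suffices to prove $\delta(AC)\ge\delta(A)$ for strongly stable $A\subseteq M_e$ and $C\subseteq M_d$ with $AM_{d-e}\subseteq C$ and $|\overline C|=|\overline A|$. Put $j=d-e-1$ and
\[
D=\{v\in M_{e+1}\mid x_n^jv\in C\}.
\]
Then $(A,D)$ is a stable pair, and $|\overline D|\le|\overline C|$ because $x_n^j\overline D\subseteq\overline C$. Strong stability of $C$ gives $DM_j\subseteq C$. By Lemma \ref{lem:product} and $(P_e)$,
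\[
\delta(AC)\ge\delta(ADM_j)\ge\delta(AD)\ge\delta(A).\qedhere
\]
\end{proof}

\section{Multiplication by quadrics}\label{sec:quadrics}

To prove $(P_2)$ by induction on $n$, we strengthen it so that no relation between $|\overline C|$ and $|\overline A|$ is assumed. Put
\[
\rho_n=\frac{N_5}{N_2}=\frac{(n+2)(n+3)(n+4)}{60},
\]
and note that
\begin{equation}\label{eq:rho}
\rho_n=\rho_{n-1}+\frac n2+\frac{(n-2)(n-3)}{20}.
\end{equation}
The two cases in the induction are the familiar ones for threshold graphs \cite{CH}, which have either a dominating or an isolated vertex.

\begin{prop}\label{prop:quadrics}
Let $(A,C)$ be a stable pair of degree $2$, and put $a=|A|$, $t=|\overline A|$ and $s=|\overline C|$. Then
\begin{equation}\label{eq:key}
|AC|\ge a\left(\rho_n+\frac{t-s}2\right).
\end{equation}
In particular, $(P_2)$ holds for all $n$.
\end{prop}

\begin{proof}
If $s\le t$, then \eqref{eq:key} gives $|AC|\ge a\rho_n$, which is $(P_2)$. Since $N_5=\rho_n(a+t)$, we can also write \eqref{eq:key} as
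\begin{equation}\label{eq:keybar}
|\overline{AC}|\le\rho_nt+\frac a2(s-t).
\end{equation}

The inequality is trivial if $a=0$ or $n=1$, so assume $a>0$ and $n\ge2$. For $n=2$, put $c=|C|$. Then $a+1\le c\le4$ and $|AC|=a+c-1$. The left side of \eqref{eq:key} minus the right side equals $(c-a-1)(1-a/2)$. This is non-negative for $a\le2$ and zero for $a=3$. Now let $n\ge3$, and assume the result in $n-1$ variables.

\smallskip
\emph{Case 1: $x_1x_n\in A$.} Then $x_1M_1\subseteq A$, and hence $x_1M_2\subseteq C$. The monomials in $A$ and $C$ that are not divisible by $x_1$ form a stable pair $(A',C')$ in $x_2,\dots,x_n$, with the same $t$ and $s$ and with $|A'|=a-n$. The set $AC$ contains $A'C'$ and $x_1M_1C$. By Lemma \ref{lem:product},
\[
|\overline{M_1C}|\le\frac{N_4}{N_3}\,s=\frac{n+3}4\,s\le\frac n2\,s.
\]
We count the monomials in $\overline{AC}$ without and with the factor $x_1$, using \eqref{eq:keybar} for $(A',C')$, and obtain
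\[
|\overline{AC}|\le\rho_{n-1}t+\frac{a-n}2(s-t)+\frac n2\,s
=\Bigl(\rho_{n-1}+\frac n2\Bigr)t+\frac a2(s-t).
\]
By \eqref{eq:rho}, this implies \eqref{eq:keybar}.

\smallskip
\emph{Case 2: $x_1x_n\notin A$.} Then no monomial in $A$ involves $x_n$. Let $M_i'$ and $N_i'$ refer to the variables $x_1,\dots,x_{n-1}$. Write $C=\bigcup_{i=0}^3x_n^{3-i}C_i$ with strongly stable sets $C_i\subseteq M_i'$, and put $s_i=N_i'-|C_i|$. Since $|AC|=\sum|AC_i|$ and $s=\sum s_i$, we have
\[
\frac{|AC|}a+\frac s2=q_0+q_1+q_2+q_3,\qquad\text{where}\quad q_i=\frac{|AC_i|}a+\frac{s_i}2.
\]
The pair $(A,C_3)$ is stable in $n-1$ variables, and $|M_2'\setminus A|=t-n$. By induction,
\[
q_3\ge\rho_{n-1}+\frac{t-n}2.
\]
For $i\le2$, put $\gamma_i=|C_i|/N_i'$. Lemma \ref{lem:product} in $n-1$ variables gives
\[
q_i\ge\gamma_i\frac{N_{i+2}'}{N_2'}+(1-\gamma_i)\frac{N_i'}2\ge\min\left(\frac{N_{i+2}'}{N_2'},\frac{N_i'}2\right).
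\]
As $n\ge3$, it follows that $q_0\ge\frac12$ and
\begin{align*}
q_1&\ge\min\left(\frac{n+1}3,\frac{n-1}2\right)\ge\frac n3,\\
q_2&\ge\min\left(\frac{(n+1)(n+2)}{12},\frac{n(n-1)}4\right)\ge\frac{n(n+3)}{12}.
\end{align*}
These three bounds add up to $n+(n-2)(n-3)/12$. Therefore, by \eqref{eq:rho},
\[
\frac{|AC|}a+\frac s2\ge\rho_{n-1}+\frac n2+\frac{(n-2)(n-3)}{12}+\frac t2\ge\rho_n+\frac t2,
\]
which is \eqref{eq:key}.
\end{proof}

Degree $d+1$ is covered by the theorem of Hochster and Laksov, but it is just as quick to check $(P_1)$.

\begin{lemma}\label{lem:linear}
Condition $(P_1)$ holds for all $n$.
\end{lemma}

\begin{proof}
Here $A=\{x_1,\dots,x_{n-t}\}$ and $|\overline C|\le t$, and we may assume $0<t<n$. A monomial in $\overline{AC}$ either involves only the last $t$ variables or belongs to $A\cdot\overline C$. Hence
\[
|\overline{AC}|\le\binom{t+2}3+(n-t)t
=\frac tn\,N_3-\frac{t(n-t)(n+t-3)}6\le\frac tn\,N_3.\qedhere
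\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions $(P_1)$ and $(P_2)$ hold by Lemma \ref{lem:linear} and Proposition \ref{prop:quadrics}. Since $d>2$, Theorem \ref{thm:criterion} gives \eqref{eq:expected} for $e=1$ and $e=2$. As explained at the start of Section \ref{sec:dual}, this proves the theorem.
\end{proof}

\section{The case $e\ge3$}\label{sec:higher}

When $n$ is large compared to $e$, a cruder count is enough. The weights that we use come from P\'olya's urn model.

\begin{prop}\label{prop:large}
Condition $(P_e)$ holds if $n+2e\ge(2e+1)\binom{2e}e$.
\end{prop}

\begin{proof}
Let $(A,C)$ be a stable pair with $a=|A|$ and $|\overline C|\le t=|\overline A|$. Give a pair $(u,v)\in M_e\times M_e$ the weight $\prod_i\binom{u_i+v_i}{u_i}\ge1$, where $u_i$ and $v_i$ are the exponents of $x_i$. By Vandermonde's identity, the pairs with a given product have total weight $\binom{2e}e$. The pairs with a given $u$ have as total weight the coefficient of $z^e$ in $\prod_i(1-z)^{-u_i-1}=(1-z)^{-e-n}$, which is independent of $u$.

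Thus $A\times M_e$ has weight $\delta(A)\binom{2e}eN_{2e}$, and the disjoint set $\overline A\times A$ has weight at least $at$. All these pairs have their product in $AM_e$, so
\[
|AM_e|\ge\delta(A)N_{2e}+\frac{at}{\binom{2e}e}.
\]
We have $N_{2e+1}/N_{2e}=(n+2e)/(2e+1)\ge\binom{2e}e$, so Lemma \ref{lem:product} gives
\[
|AM_{e+1}|\ge\frac{N_{2e+1}}{N_{2e}}\,|AM_e|\ge\delta(A)N_{2e+1}+at.
\]
Finally, $AM_{e+1}\setminus AC$ is contained in $A\cdot\overline C$, which has at most $at$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
The number $(2e+1)\binom{2e}e$ increases with $e$, so Proposition \ref{prop:large} gives $(P_e)$ for all $0<e<d$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The closest earlier work is \cite{BDL}. Following \cite{HL} and related to \cite{Aubry}, it stratifies the possible syzygies by the dimension of the span of their entries, and it bounds the fibers with Macaulay's theorem. The critical value of $r$ and the remainder of $N_{d+e}$ modulo $N_e$ have to be tracked throughout. On the dual side, the single bound $\dim X_t\le tN_{d+e}/N_e$ deals with every $r$ at once.

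The restriction $N_{d+e}\ge N_e^2$ of \cite{BDL} can also be seen in our setting. Suppose that one uses only the estimate $|AC|\ge|AM_d|-|A|\,|\overline C|$, as we did in Section \ref{sec:higher}. For $n\ge2$, $\overline A=\{x_n^e\}$ and $\overline C=\{x_n^d\}$, this yields $\delta(AC)\ge\delta(A)$ exactly when $N_{d+e}\ge N_e^2$. The estimate is wasteful, since a monomial with one factorization in $A\times\overline C$ may have another in $A\times C$. Proposition \ref{prop:quadrics} recovers enough of this loss to make the computer calculations unnecessary.

We do not know whether $(P_e)$ holds for all $n$ when $e\ge3$, and we have not reproved the computer-assisted result of \cite{BDL} for $e\le2100$. By Theorem \ref{thm:criterion}, a proof of $(P_e)$ for all $e$ and $n$ would establish the conjecture up to degree $2d-1$ in any number of variables. The method stops there, since \eqref{eq:UV} fails for $e=d$, $n\ge2$ and $U=V=kx_1^d$, in line with the appearance of the Koszul relations in degree $2d$.

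\end{document}
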